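\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\F}{\mathbb F_3}
\newcommand{\PG}{\mathrm{PG}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{A $13048$-cap in $\F^{12}$ and a $2825$-cap in $\PG(10,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a cap of $13048$ points in $\F^{12}$, improving the bound $12928$
that follows from Edel's 2004 construction. We also construct a centrally
symmetric cap of $5650$ points in $\F^{11}$, which raises the lower bound for
caps in $\PG(10,3)$ from $2744$ to $2825$. Both constructions start from the
$45/22/45$ layering of the Hill cap, recently used by Holden, and exploit the
uniqueness of pairwise sums in its $22$-point layer. The proofs are
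self-contained and can be checked by hand.
\end{abstract}

\section{Known and new results}

A \emph{cap} in $\F^d$ is a set in which $x+y+z=0$ implies $x=y=z$. Let
$r_3(\F^d)$ be the largest size of a cap. Let $m_2(d-1,3)$ be the largest size
of a set in $\PG(d-1,3)$ with no three collinear points. The nonzero vectors
representing such a set form a cap $S\subseteq\F^d$ with $S=-S$. Conversely,
every cap with $S=-S$ and $0\notin S$ arises in this way.

The best lower bounds that we know of in dimensions $7$ to $12$ are as follows.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
$d$ & 7 & 8 & 9 & 10 & 11 & 12\\
\midrule
$r_3(\F^d)\ge$ & 236 & 512 & 1104 & 2432 & 5744 & 12928\\
Source & \cite{CF} & \cite{FS} & \cite{Holden} & \cite{Edel} & \cite{Holden} & \cite{Edel}\\
\bottomrule
\end{tabular}
\end{center}
Holden's recent bounds for $d=9$ and $d=11$ replaced $1082$ \cite{Survey} and
$5504$ \cite{KK}. The bounds for $d=10$ and $d=12$ come from Edel's $1216$-cap
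in $\PG(9,3)$ and $6464$-cap in $\PG(11,3)$. For centrally symmetric caps in
$\F^{11}$, the best bound we know of is $m_2(10,3)\ge2744$, due to Edel and
Bierbrauer; see \cite{Small,Survey}.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] $r_3(\F^{12})\ge13048$.
\item[(b)] There is a cap $S=-S$ of size $5650$ in $\F^{11}$. Consequently
$m_2(10,3)\ge2825$, and there is a ternary linear code of length $2825$,
dimension $2814$ and minimum distance at least $4$.
\end{enumerate}
\end{theorem}

\paragraph{Relation to Holden's theorem.}
We do not improve the numbers $1104$ and $5744$ themselves. Part (a) gives a new
record in the next dimension. There, Holden's coordinate substitution applied
to the $112/112/12$ layering of the $236$-cap gives
$80\cdot112+32\cdot112+32\cdot12=12928$, which only equals Edel's bound.

Part (b) gives a new record for the symmetric, or projective, problem in
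dimension eleven. Holden's $5744$-cap has no centre of symmetry, so it is not
the double of a projective cap. Indeed, it has $112$ fibres of size $45$ over
$\F^6$, and $80$ of them are the same set. A point reflection would send one of
these $80$ fibres to one of the same $80$. That set would then be centrally
symmetric of odd size, so it would contain its centre and hence a line.

\paragraph{Method and credit.}
Lemma~\ref{lem:layers} is an affine form of the generalized product idea of
Edel and Bierbrauer \cite{Rec}. The triple $H,H',E$ below comes from the
$236$-cap of Calderbank and Fishburn \cite{CF}, and using it to extend a product
is due to Edel \cite{Edel}. In dimension twelve his extension adds $32$ copies
of the $12$-point set $E$ to $112^2$ points. The new ingredients are a colouring
of the Hill cap that admits $42$ copies (Section~\ref{sec:twelve}) and a
$1600$-point middle layer in dimension eleven (Section~\ref{sec:eleven}). The
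facts in Section~\ref{sec:hill} are classical, and we prove them for
completeness.

\section{The Hill cap and its layers}\label{sec:hill}

We use the coordinates of \cite{Small,Holden}. The \emph{blocks} are the ten
triples
\[
 \mathcal D=\{123,124,135,146,156,236,245,256,345,346\}.
\]
No two blocks are disjoint. The \emph{link} of a point $i$ is the graph whose
edges are the pairs $jk$ with $ijk\in\mathcal D$. The links of $1,\dots,6$ are
the $5$-cycles
\[
 (23564),\quad(13654),\quad(12645),\quad(12536),\quad(13426),\quad(14325).
\]
Hence each pair lies in exactly two blocks, and no $4$-set contains three
blocks.

Let $\mathcal D'$ consist of the complements of the blocks. By the facts just
listed, $\mathcal D\cap\mathcal D'=\emptyset$, no two members of $\mathcal D'$
are disjoint, and no $4$-set contains three members of $\mathcal D'$.

Let $P$ and $P'$ be the sets of vectors in $\F^6$ whose support lies in
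$\mathcal D$ and in $\mathcal D'$, respectively. Let $Q$ be the set of vectors
in $\{\pm1\}^6$ with an even number of entries $-1$. Put
\[
 H=P\cup Q,\qquad H'=P'\cup Q,\qquad E=\{\pm e_1,\dots,\pm e_6\}.
\]
Then $|H|=|H'|=112$ and $|E|=12$, and all three sets are closed under negation.
The set $H$ is the double of Hill's projective cap \cite{Hill}. The
\emph{weight} of a vector is the size of its support.

\begin{lemma}\label{lem:hill}
The sets $H$, $H'$ and $E$ are caps. Moreover,
\[
 0\notin H+H'+E\qquad\text{and}\qquad 0\notin(H\cup H')+E+E.
\]
\end{lemma}

\begin{proof}
Consider three vectors of $H$ with sum zero. No coordinate is nonzero in exactly
one of them, and a coordinate that is nonzero in all three has the same value in
all three. So if the three supports are equal, the vectors are equal. We show
that nothing else can happen.

If exactly two of the vectors lie in $Q$, they differ precisely in the three
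zero positions of the third, which contradicts parity. If exactly one lies in
$Q$, the supports of the other two cover all six positions, so they are disjoint
blocks. If all three lie in $P$, each support contains the symmetric difference
of the other two and is contained in their union. Unless the supports are all
equal, they are then three distinct blocks inside a $4$-set. Thus $H$ is a cap.
The same proof applies to $H'$, and $E$ is clearly a cap.

Let $h\in H$ and $h'\in H'$. If $h\in P$ and $h'\in P'$, their supports are
different triples, so $h+h'$ has weight at least $2$. If exactly one of them
lies in $Q$, the weight is at least $3$. If both lie in $Q$, the weight is even.
Thus $h+h'$ never has weight $1$.

Finally, vectors of $E+E$ have weight at most $2$, while vectors of $H\cup H'$
have weight at least $3$.
\end{proof}

Define
\[
 \sigma(x)=x_1+\dots+x_6,\qquad V=\ker\sigma,\qquad p=(1,1,1,1,1,1)\in V.
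\]
Write $[D]$ for the $0/1$ indicator vector of a block $D$. Sorting $H$ by the
value of $\sigma$ gives $H=T\cup U\cup(-T)$, where
\begin{align*}
 U&=H\cap V=\{\pm p\}\cup\{\pm[D]:D\in\mathcal D\},\\
 T&=H\cap\{\sigma=1\}
   =\{e_i+e_j-e_k:\{i,j,k\}\in\mathcal D\}\cup\{-p-e_i-e_j:i<j\}.
\end{align*}
Thus $|U|=22$ and $|T|=30+15=45$. Since $H$ is a cap,
\begin{equation}\label{eq:TTU}
 0\notin T+(-T)+U.
\end{equation}

The next lemma expresses the fact that $p$ and the ten vectors $[D]$ are the
columns of a parity-check matrix of the ternary Golay code.

\begin{lemma}\label{lem:golay}\leavevmode
\begin{enumerate}
\item[(i)] Any four of the eleven vectors $p$ and $[D]$, $D\in\mathcal D$, are
linearly independent.
\item[(ii)] A nonzero vector has at most one expression $u+u'$ with $u,u'\in U$,
up to order. Here $u=u'$ is allowed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the standard dot product we have
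$p\cdot p=p\cdot[D]=[D]\cdot[D]=0$. Distinct blocks meet in one or two points,
so $[D_1]\cdot[D_2]\ne0$ when $D_1\ne D_2$.

Suppose that $c_1[D_1]+\dots+c_s[D_s]=cp$, with distinct blocks, nonzero $c_i$,
arbitrary $c$, and $1\le s\le3$. The case $s=1$ is plainly impossible. For
$s=2$, the dot product with $[D_1]$ gives $c_2[D_1]\cdot[D_2]=0$, which is false.
For $s=3$, take the dot product of each side of
$c_1[D_1]+c_2[D_2]=cp-c_3[D_3]$ with itself. This gives
$2c_1c_2[D_1]\cdot[D_2]=0$, which is also false.

It remains to exclude a relation with nonzero coefficients among four distinct
blocks. Three triples that pairwise meet in two points either share a pair or
lie in a $4$-set, and three blocks can do neither. So two of the four blocks
meet in one point. Call them $D_1=ijk$ and $D_2=klm$, and let $n$ be the sixth
point. The relation reads
\[
 v:=[D_1]\pm[D_2]=\pm[D_3]\pm[D_4].
\]
For two blocks meeting in one point, the sum has weight $5$ and the difference
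has weight $4$. For two blocks meeting in two points, the sum has weight $4$ and
the difference has weight $2$.

Suppose $v=[D_1]+[D_2]=e_i+e_j+e_l+e_m-e_k$. Then $D_3$ and $D_4$ meet only in
$k$ and have the same union as $D_1$ and $D_2$. So the link of $k$ contains two
different perfect matchings of $\{i,j,l,m\}$, and hence a $4$-cycle. This is
impossible.

Suppose $v=[D_1]-[D_2]=e_i+e_j-e_l-e_m$. If $D_3$ and $D_4$ meet in one point,
they are $ijn$ and $lmn$, and $lmn$ is disjoint from $D_1$. If they meet in two
points, their common pair is $ij$ or $lm$, and that pair lies in three blocks.
Both cases are impossible.

(ii) If $u+u'\ne0$, the unordered pair $u,u'$ defines a coefficient vector on
the eleven vectors in (i). It has weight $2$ if $u\ne u'$ and weight $1$ if
$u=u'$, and it determines the pair. Two different pairs with the same sum would
therefore give a nontrivial relation among at most four of the eleven vectors.
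\end{proof}

\section{Three-layer products}

\begin{lemma}\label{lem:layers}
Let $Y_+,Y_-\subseteq\F^m$ be caps, and let $N\subseteq\F^m$ satisfy
$0\notin Y_++Y_-+N$. Let $M\subseteq V\times\F^m$ be a cap such that every
$(x,y)\in M$ has $x\in U$ or $y\in N$. Then
\[
 (T\times Y_+)\ \cup\ M\ \cup\ \bigl((-T)\times Y_-\bigr)
\]
is a cap in $\F^6\times\F^m$ of size $45(|Y_+|+|Y_-|)+|M|$.
\end{lemma}

\begin{proof}
The three parts lie in the layers $\sigma(x)=1,0,-1$, and each part is a cap. A
triple with sum zero lies in a single layer or meets all three. In the first
case its points coincide. In the second case let $(x,y)$ be its point in $M$. If
$x\in U$, the first components contradict \eqref{eq:TTU}. If $y\in N$, the
second components contradict the hypothesis on $N$.
\end{proof}

In each of the two constructions it now suffices to find a large middle
layer $M$.

\section{A symmetric $5650$-cap in dimension eleven}\label{sec:eleven}

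\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $U_0=U\setminus\{\pm p\}$, a set of $20$ vectors, and let
\[
 C=\{(1,0),(-1,0),(0,1),(0,-1)\},
\]
which is a cap in $\F^2$. Define
\[
 M=\{(u+\alpha p,\ v+\beta p):u,v\in U_0,\ (\alpha,\beta)\in C\}
 \subseteq V\times V.
\]
By Lemma~\ref{lem:golay}(i), the vectors $u+\alpha p$ with $u\in U_0$ and
$\alpha\in\F$ are all distinct. Hence $|M|=20\cdot20\cdot4=1600$.

Suppose that three points $(u_i+\alpha_ip,\ v_i+\beta_ip)$ of $M$ sum to zero.
The equation
\[
 u_1+u_2+u_3+(\alpha_1+\alpha_2+\alpha_3)p=0
\]
involves $p$ and at most three block vectors. By Lemma~\ref{lem:golay}(i) we
have $\alpha_1+\alpha_2+\alpha_3=0$, and so $u_1+u_2+u_3=0$. Since
$U_0\subseteq H$ is a cap, $u_1=u_2=u_3$. In the same way,
$\beta_1+\beta_2+\beta_3=0$ and $v_1=v_2=v_3$. As $C$ is a cap, the pairs
$(\alpha_i,\beta_i)$ coincide too. Thus $M$ is a cap.

Every element of $C$ has $\alpha=0$ or $\beta=0$, so every $(x,y)\in M$ has
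$x\in U$ or $y\in U$. By \eqref{eq:TTU}, Lemma~\ref{lem:layers} applies with
$Y_\pm=\pm T$ and $N=U$. Therefore
\[
 S=(T\times T)\ \cup\ M\ \cup\ \bigl((-T)\times(-T)\bigr)
\]
is a cap of size $2\cdot45^2+1600=5650$. It lies in the $11$-dimensional
subspace
\[
 \{(x,y)\in\F^6\times\F^6:\sigma(x)=\sigma(y)\},
\]
and it satisfies $S=-S$ and $0\notin S$.

The pairs $\{s,-s\}\subseteq S$ are $2825$ points of $\PG(10,3)$. Three distinct
collinear ones would give $\pm s_1\pm s_2\pm s_3=0$ for some choice of signs,
contradicting the cap property of $S$. Taking one representative of each pair as
the columns of a parity-check matrix with $11$ rows gives a code of length
$2825$, dimension at least $2814$ and minimum distance at least $4$.
\end{proof}

\section{A $13048$-cap in dimension twelve}\label{sec:twelve}

\begin{proposition}\label{prop:cut}
Partition $U$ into two classes $R$ and $B$, and let $Z$ be a cap contained in
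$(R+B)\setminus\{0\}$. Then
\[
 \bigl((T\cup R)\times H\bigr)\ \cup\
 \bigl(((-T)\cup B)\times H'\bigr)\ \cup\
 \bigl((-Z)\times E\bigr)
\]
is a cap in $\F^{12}$ of size $112^2+12|Z|$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:golay}(ii), whenever an element of $Z$ is written as $u+u'$
with $u,u'\in U$, one summand lies in $R$ and the other in $B$. In particular
$-Z$ is disjoint from $U$, because $-z=u\in U$ would give $z=u+u$. Put
\[
 M=(R\times H)\cup(B\times H')\cup\bigl((-Z)\times E\bigr)\subseteq V\times\F^6.
\]
Then $|M|=22\cdot112+12|Z|$. Take three points of $M$ with sum zero, and let $k$
be the number of them in $(-Z)\times E$.
\begin{itemize}
\item If $k=0$, the first components lie in the cap $U$, so they coincide. The
second components then all lie in $H$ or all lie in $H'$, so they coincide too.
\item If $k=1$, the first components are $-z,u,u'$ with $z=u+u'$. One of $u,u'$
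lies in $R$ and the other in $B$. The second components give $0\in H+H'+E$,
contrary to Lemma~\ref{lem:hill}.
\item If $k=2$, the second components give $0\in(H\cup H')+E+E$, contrary to
Lemma~\ref{lem:hill}.
\item If $k=3$, the points lie in a product of two caps, so they coincide.
\end{itemize}
Thus $M$ is a cap. Apply Lemma~\ref{lem:layers} with $Y_+=H$, $Y_-=H'$ and
$N=E$. The resulting cap is the stated set, and its size is
$90\cdot112+22\cdot112+12|Z|$.
\end{proof}

Any $Z$ with more than $32$ points improves on $12928$. The simplest choice is
\[
 R=U_0,\qquad B=\{\pm p\},\qquad Z=\{u\pm p:u\in U_0\}.
\]
This $Z$ is a $40$-cap by the argument of Section~\ref{sec:eleven}, and it
already gives $13024$ points. To do better, we place most of an affine copy of
$T$ inside $R+B$ for a different partition.

\begin{lemma}\label{lem:42}
For the partition of $U$ into
\begin{align*}
 R&=\{\pm[123],\ \pm[124],\ \pm[156],\ \pm[256],\ \pm[346],\ -p\},\\
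 B&=\{\pm[135],\ \pm[146],\ \pm[236],\ \pm[245],\ \pm[345],\ p\},
\end{align*}
the set $(R+B)\setminus\{0\}$ contains a cap of size $42$.
\end{lemma}

\begin{proof}
Write vectors as strings of digits, with $2=-1$. Let $\varphi:\F^6\to V$ be the
linear map with $\varphi(e_i)=w_i$, where
\[
\begin{array}{lll}
 w_1=101220,\quad & w_2=012120,\quad & w_3=110202,\\
 w_4=112002, & w_5=222210, & w_6=110010.
\end{array}
\]
The vectors $w_1,\dots,w_5$ are independent. Indeed, suppose that
$\sum_{i\le5}x_iw_i=0$. Coordinates $1$ and $2$ give $x_1=x_2$. Coordinates $3$
and $4$ then give $x_3=x_4=-x_5$, and coordinate $6$ gives $x_3+x_4=0$. So
$x_3=x_4=x_5=0$, and coordinate $1$ gives $x_1=x_2=0$.

Since $w_6=w_1+w_2$, the kernel of $\varphi$ is spanned by $e_1+e_2-e_6$, which
does not lie in $V$. Hence $\varphi$ is injective on the hyperplane
$\{\sigma=1\}$, and $\varphi(T)$ is a $45$-cap.

Label the points of $T$ by
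\[
 ij|k\ \text{ for }\ e_i+e_j-e_k,\qquad\quad ij\ \text{ for }\ -p-e_i-e_j.
\]
As $\varphi(p)=001101$, their images are $w_i+w_j-w_k$ and $002202-w_i-w_j$,
respectively. Table~\ref{tab:42} lists all points of $T$ except $34|6$, $12$ and
$34$, and writes each image as an element of $R$ plus an element of $B$. These
$42$ images are nonzero and form the required cap.
\end{proof}

\begin{table}[ht]
\centering
\small
$\begin{array}{ccr@{\qquad\qquad}ccr}
\toprule
t & \varphi(t) & r+b & t & \varphi(t) & r+b\\
\midrule
23|1 & 021102 & -[256]+[345] & 56|2 & 020100 & [346]-[236]\\
13|2 & 202002 & -p+[245]     & 26|5 & 200220 & -p+[236]\\
12|3 & 000111 & -[123]+p     & 25|6 & 121020 & -[123]-[135]\\
24|1 & 020202 & -p+[135]     & 45|3 & 221010 & -[124]+[345]\\
14|2 & 201102 & -[156]+[345] & 35|4 & 220110 & -[123]+[345]\\
12|4 & 001011 & -[124]+p     & 34|5 & 000021 & [346]-[345]\\
35|1 & 201222 & -[346]-[135] & 46|3 & 112110 & [123]+[345]\\
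15|3 & 210201 & [124]+[146]  & 36|4 & 111210 & [124]+[345]\\
13|5 & 022212 & -[256]-[345] & 13   & 121110 & [123]+[245]\\
46|1 & 121122 & [256]+p      & 14   & 122010 & [156]-[236]\\
16|4 & 102201 & [156]-[345]  & 15   & 012102 & [346]+[236]\\
14|6 & 100212 & -[346]+[135] & 16   & 121002 & -[256]+[135]\\
56|1 & 201000 & [346]-[146]  & 23   & 210210 & [256]-[146]\\
16|5 & 022020 & -p+[146]     & 24   & 211110 & [124]+[135]\\
15|6 & 210120 & -[124]-[245] & 25   & 101202 & [346]+[146]\\
36|2 & 211122 & [156]+p      & 26   & 210102 & -[156]+[245]\\
26|3 & 012201 & [256]-[345]  & 35   & 000120 & -[156]+[146]\\
23|6 & 012012 & -[346]+[245] & 36   & 112020 & [124]-[345]\\
45|2 & 022122 & -[346]-[245] & 45   & 001020 & -[256]+[236]\\
25|4 & 122001 & [123]+[236]  & 46   & 110220 & [123]-[345]\\
24|5 & 202212 & -[156]-[345] & 56   & 000012 & -[346]+[345]\\
\bottomrule
\end{array}$
\caption{Forty-two points of $\varphi(T)$ in $R+B$. In each sum the first signed
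term lies in $R$ and the second lies in $B$.}
\label{tab:42}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Proposition~\ref{prop:cut} and Lemma~\ref{lem:42} give a cap in $\F^{12}$ of
size $112^2+12\cdot42=13048$.
\end{proof}

\paragraph{Remark.}
In Proposition~\ref{prop:cut} the cap $Z$ lies in $V\cong\F^5$, and
$r_3(\F^5)=45$ \cite{EFLS}. So the proposition cannot give more than $13084$
points. We do not know whether some partition of $U$ admits a cap $Z$ with $43$,
$44$ or $45$ points.

\end{document}
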